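\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\widetilde{\varphi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hs}{\mathcal{H}^*}

\title{A short proof of the resonant expansion for a plasmonic nanoparticle:
the scalar case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
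Close to a plasmonic resonance, the wave scattered by a small metallic particle
is dominated by finitely many eigenmodes of the Neumann--Poincar\'e operator.
We give a short proof of the expansion, due to Ammari, Millien, Ruiz and Zhang,
which expresses this fact for the Helmholtz equation. It has two steps:
(i) the boundary integral equation is written with the interior
Dirichlet-to-Neumann map, which annihilates the constant terms of the
low-frequency expansions; (ii) the equation is solved by an explicit approximate
inverse whose defect contains no small denominator. The estimates are uniform in
the loss and in the distance to the resonance, and the particle need only be
Lipschitz.
\end{abstract}

\bigskip

\noindent{\footnotesize Mathematics Subject Classification (MSC2020):
35C20, 35J05, 47A55.}

\noindent{\footnotesize Keywords: plasmonic resonance, Neumann--Poincar\'e
operator, Dirichlet-to-Neumann map, layer potentials, approximate inverse.}

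\tableofcontents

\section{Introduction}

A metallic particle much smaller than the wavelength can scatter light very
strongly at certain frequencies. In the quasi-static approximation, this happens
when the material contrast $\lambda$ approaches an eigenvalue $\lambda_j$ of the
Neumann--Poincar\'e operator of the particle \cite{ADM,Grieser,MFZ}. These
eigenvalues depend on the shape alone. The influence of the size appears only
when the ratio $\om$ of size to wavelength is kept in the equations.

For the Helmholtz equation, this influence is described by Ammari, Millien, Ruiz
and Zhang in \cite[Theorem 2.1]{AMRZ}. The scattered field is a single-layer
potential, and its density is, up to $O(\om)$, a finite sum of modes with
denominators $\lambda-\lambda_j+O(\om^2)$. Their proof expands the single-layer
operator, its inverse and the Neumann--Poincar\'e operator in powers of $\om$,
and multiplies the series to exhibit the cancellation of the first-order terms.
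It then splits the equation by Riesz projections and bounds the inverse of a
non-normal operator on the non-resonant subspace. A last computation, based on
Calder\'on's identity, identifies the numerators.

Modal expansions were subsequently developed in the time domain \cite{BMV,AMV};
the treatment in \cite{AMV} also rests on spectral perturbation theory and a
non-normal resolvent estimate. Ando, Kang and Liu \cite{AKL} use a Neumann series
around the static problem. This is elementary, but in three dimensions their
argument requires $\om$ to be small compared with the loss. Mantile and
Posilicano \cite{MP} recently located the poles near zero of the lossless
problem by a Kre\u{\i}n-type formula and a Lyapunov--Schmidt reduction.

In this paper, we reprove the theorem of \cite{AMRZ} from classical properties
of the single-layer potential. We first write the equation for the density as
\[
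\frac{1}{\mu_m}\psi=\Big(\frac1{\mu_c}\Lambda_{k_c}-\frac1{\mu_m}\Lambda_{k_m}\Big)
\big[u^i+\cS_D^{k_m}[\psi]\big],
\]
where $\Lambda_k=\Lambda_0+O(k^2)$ is the interior Dirichlet-to-Neumann map.
Since $\Lambda_0[1]=0$ and $\Lambda_0[d\cdot x]=d\cdot\nu$, both the
cancellation and the numerators can be read off. We then invert the equation by
treating the resonant modes exactly and the other modes statically. The defect
of this approximate inverse is $O(\om^2)$ however close we are to a resonance.
Thus no expansion of the inverse single-layer operator or of the
Neumann--Poincar\'e operator is needed, and neither are Riesz projections or
non-normal resolvent bounds. The only spectral estimates concern the static,
self-adjoint operator.

The tools themselves are not new. An integral equation built on a difference of
Dirichlet-to-Neumann maps appears in Nachman's work on inverse problems
\cite{Nachman}, and Grieser \cite{Grieser} uses these maps for the static
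plasmonic problem. The $H^2$ regularity of the remainder of the Green function
is exploited in \cite{AKL}. The approximate inverse is a simple relative of the
Schur complement (Grushin) method \cite{SZ}. Our contribution is to combine them
into a short proof with uniform constants.

The paper is organized as follows. Section \ref{sec-main} contains the statement
and proof of the expansion, Theorem \ref{thm-main}. Section \ref{sec-compl},
which is not needed for that proof, treats the shift of the resonance, the
sharpness of one of the remainders, and multiple eigenvalues. Two elementary
low-frequency estimates are proved in Appendix \ref{app}.

\section{Dirichlet-to-Neumann formulation for plasmonic resonances}
\label{sec-main}

\subsection{Setting and preliminary results}

Let $D\subset\R^3$ be a bounded Lipschitz domain with outward normal $\nu$, and
fix a point $z$, the center of the particle. The permittivity and permeability
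are $\eps_c,\mu_c$ in $D$ and $\eps_m,\mu_m$ outside. Set
$k_c=\om\sqrt{\eps_c\mu_c}$ and $k_m=\om\sqrt{\eps_m\mu_m}$. Given the incident
wave $u^i(x)=e^{ik_md\cdot x}$ with $|d|=1$, we seek
$u\in H^1_{\mathrm{loc}}(\R^3)$ such that
\begin{equation}\label{pb}
\left\{
\begin{array}{l}
(\Delta+k_c^2)u=0\ \text{ in }D,\qquad
(\Delta+k_m^2)u=0\ \text{ in }\R^3\setminus\overline D,\\[4pt]
\mu_m^{-1}\,\p_\nu u|_+=\mu_c^{-1}\,\p_\nu u|_-\ \text{ on }\p D,\\[4pt]
u^s:=u-u^i\ \text{ satisfies the Sommerfeld radiation condition.}
\end{array}\right.
\end{equation}
The signs $+$ and $-$ denote limits from outside and inside $D$.

\begin{cond}\label{cond-mat}
We have $\Re\mu_c<0$, $\Im\mu_c>0$ and $\Im\eps_c>0$. For a fixed $M$, the
numbers $\eps_m,\mu_m,|\mu_c|$ lie in $[1/M,M]$, and $|\eps_c|\le M$.
\end{cond}

Put
\[
\kappa=\frac1{\mu_c}-\frac1{\mu_m},\qquad
\lambda=\frac{\mu_m+\mu_c}{2(\mu_m-\mu_c)}.
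\]
Then $1/M\le|\kappa|\le 2M$ and $\Im\lambda>0$.

Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing of $H^{-1/2}(\p D)$ with
$H^{1/2}(\p D)$, and let
\[
\cS_D^k[\psi](x)=\langle\psi,G_k(x-\cdot)\rangle,\qquad
G_k(x)=-\frac{e^{ik|x|}}{4\pi|x|}.
\]
We use the following classical facts \cite{McLean}.
\begin{itemize}
\item[(a)] The potential $\cS_D^k[\psi]$ lies in $H^1_{\mathrm{loc}}(\R^3)$,
solves $(\Delta+k^2)v=0$ off $\p D$, and is radiating if $k>0$. It satisfies
$\p_\nu\cS_D^k[\psi]|_\pm=(\pm\frac12 Id+(\cK_D^k)^*)[\psi]$, where
$(\cK_D^k)^*$ is the Neumann--Poincar\'e operator. We omit $k$ when $k=0$.
\item[(b)] The operator $\cS_D:H^{-1/2}(\p D)\to H^{1/2}(\p D)$ is bounded, and
$(\phi,\psi)_{\Hs}=-\langle\phi,\overline{\cS_D[\psi]}\rangle$ is an equivalent
inner product on $H^{-1/2}(\p D)$. We call this Hilbert space $\Hs$ and write
$\|\cdot\|$ for its norm.
\item[(c)] By Green's representation formula, a radiating solution outside $D$
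with zero Cauchy data on $\p D$ vanishes.
\end{itemize}
As is well known \cite{KPS}, $\cK_D^*$ is self-adjoint in $\Hs$. Indeed, (a) and
Green's formula give
$((\frac12Id-\cK_D^*)[\phi],\psi)_{\Hs}
=\int_D\nabla\cS_D[\phi]\cdot\overline{\nabla\cS_D[\psi]}\,dx$.

\begin{cond}\label{cond-spec}
The resonant eigenvalues $\lambda_j$, $j\in J$, are finitely many distinct,
simple, isolated eigenvalues of $\cK_D^*$. For a fixed $\eta_0>0$, every other
point $t$ of the spectrum satisfies $|\kappa(\lambda-t)|\ge\eta_0$.
\end{cond}

Let $\vp_j$ be a real normalized eigenfunction for $\lambda_j$, and set
$\tau_j=\kappa(\lambda-\lambda_j)$. In \cite{AMRZ}, $D$ is of class
$\mathcal C^{1,\alpha}$, so $\cK_D^*$ is compact, and the hypothesis
$\lambda\ne0$ keeps the accumulation point $0$ out of the resonant set. The
assumptions made there therefore imply ours.

Throughout, $\om>0$ is sufficiently small. The threshold on $\om$ and the
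constants in $O(\cdot)$ depend only on $D,z,J,M$ and $\eta_0$. In particular,
they do not depend on $\lambda-\lambda_j$, and the material parameters may vary
with $\om$. Remainders which are densities are measured in $\Hs$.

The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem-low}
Let $k\in\mathbb C$ be small.
\begin{itemize}
\item[(i)] Every $g\in H^{1/2}(\p D)$ is the trace of a unique solution
$U_k[g]\in H^1(D)$ of $(\Delta+k^2)U=0$. The Dirichlet-to-Neumann map
$\Lambda_k[g]=\p_\nu U_k[g]$ satisfies $\Lambda_k=\Lambda_0+O(|k|^2)$ as an
operator from $H^{1/2}(\p D)$ to $\Hs$.
\item[(ii)] As an operator from $\Hs$ to $H^{1/2}(\p D)$,
$\cS_D^k=\cS_D-\frac{ik}{4\pi}\langle\cdot,1\rangle+O(|k|^2)$.
\end{itemize}
\end{lem}

We now reduce \eqref{pb} to one equation. Define
\begin{equation}\label{defA}
\cT=\frac1{\mu_c}\Lambda_{k_c}-\frac1{\mu_m}\Lambda_{k_m},\qquad
\cA_D(\om)=\frac1{\mu_m}Id-\cT\cS_D^{k_m},\qquad f=\cT[u^i].
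\end{equation}

\begin{lem}\label{lem-red}
If $\cA_D(\om)[\psi]=f$, then \eqref{pb} has a solution with
$u^s=\cS_D^{k_m}[\psi]$ outside $D$. Problem \eqref{pb} has at most one
solution, and $\cA_D(\om)$ is injective.
\end{lem}

\begin{proof}
Given $\psi$, let $v=u^i+\cS_D^{k_m}[\psi]$ and $g=v|_{\p D}$. Set $u=v$ outside
$D$ and $u=U_{k_c}[g]$ in $D$. Since $v=U_{k_m}[g]$ in $D$, the jump relation
gives $\p_\nu u|_+=\psi+\Lambda_{k_m}[g]$, while $\p_\nu u|_-=\Lambda_{k_c}[g]$.
Hence $u$ solves \eqref{pb} if and only if $\psi=\mu_m\cT[g]$, that is,
$\cA_D(\om)[\psi]=f$.

Suppose that $u$ solves \eqref{pb} with $u^i$ replaced by $0$. For large $\rho$,
Green's formula gives
\[
\frac1{\mu_m}\Im\int_{|x|=\rho}\overline u\,\p_ru\,d\sigma
=\Im\Big(\frac1{\mu_c}\Big)\int_D|\nabla u|^2dx-\om^2\,\Im\eps_c\int_D|u|^2dx .
\]
The left side is independent of $\rho$, and it is nonnegative by the radiation
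condition. Both coefficients on the right are negative. Thus $u=0$ in $D$, and
$u=0$ outside by (c). Finally, if $\cA_D(\om)[\psi]=0$, the construction above
with $u^i=0$ yields such a $u$. So $g=0$ and $\psi=\mu_m\cT[g]=0$.
\end{proof}

\begin{lem}\label{lem-exp}
We have $\cA_D(\om)=\cA_{D,0}+\cE$ and $f=\om f_1+O(\om^2)$, where
$\|\cE\|=O(\om^2)$ and
\[
\cA_{D,0}=\kappa(\lambda Id-\cK_D^*),\qquad
\om f_1=\kappa\, ik_me^{ik_md\cdot z}\,d\cdot\nu .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem-low}(i), $\cT=\kappa\Lambda_0+O(\om^2)$. Since $\Lambda_0$
annihilates constants, Lemma \ref{lem-low}(ii) and (a) give
\[
\cT\cS_D^{k_m}=\kappa\Lambda_0\cS_D+O(\om^2)
=\kappa\big(\cK_D^*-\tfrac12Id\big)+O(\om^2).
\]
The first claim follows because $\mu_m^{-1}+\kappa/2=\kappa\lambda$. For the
second, apply $\cT$ to
$u^i=e^{ik_md\cdot z}(1+ik_md\cdot(x-z))+O(\om^2)$, which holds in
$H^{1/2}(\p D)$, and use $\Lambda_0[d\cdot(x-z)]=d\cdot\nu$.
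\end{proof}

\begin{rmk}
By (a), $\Lambda_k=((\cK_D^k)^*-\frac12Id)(\cS_D^k)^{-1}$ for small $k$. This
substitution shows that $\cA_D(\om)$, $f$ and $f_1$ are exactly the objects so
denoted in \cite{AMRZ}.
\end{rmk}

\subsection{Perturbed modes and the field near a resonance}

The statement of the theorem involves the eigenfunctions of $\cA_D(\om)$ and of
its adjoint. We construct them directly.

\begin{lem}\label{lem-modes}
For $j\in J$, there are $\tau_j(\om)=\tau_j+O(\om^2)\neq0$ and densities
$\vp_j(\om)$, $\tvp_j(\om)$, both of the form $\vp_j+O(\om^2)$, such that
\[
\cA_D(\om)[\vp_j(\om)]=\tau_j(\om)\vp_j(\om),\qquad
\cA_D(\om)^*[\tvp_j(\om)]=\overline{\tau_j(\om)}\,\tvp_j(\om),
\]
and $(\vp_l(\om),\tvp_j(\om))_{\Hs}=\delta_{lj}$ for $l,j\in J$.
\end{lem}

\begin{proof}
Let $\cR_j$ be the inverse of $\cA_{D,0}-\tau_jId=\kappa(\lambda_jId-\cK_D^*)$
on $\vp_j^\perp$, with $\cR_j[\vp_j]=0$. Since $\lambda_j$ is simple and
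isolated, $\|\cR_j\|=O(1)$. As soon as $6\|\cR_j\|\|\cE\|\le1$, the map
\[
v\longmapsto\vp_j-\cR_j\big[\cE[v]-(\cE[v],\vp_j)_{\Hs}\,v\big]
\]
is a contraction of the ball $\|v-\vp_j\|\le1$ into itself. Its fixed point $v$
satisfies $v=\vp_j+O(\om^2)$ and $(v,\vp_j)_{\Hs}=1$. The argument of $\cR_j$ is
therefore orthogonal to $\vp_j$. Applying $\cA_{D,0}-\tau_jId$, we find that
$\vp_j(\om):=v$ is an eigenfunction of $\cA_D(\om)$ with eigenvalue
\begin{equation}\label{tau}
\tau_j(\om)=\tau_j+(\cE[\vp_j(\om)],\vp_j)_{\Hs}.
\end{equation}
This eigenvalue is nonzero because $\cA_D(\om)$ is injective.

The same construction gives an eigenfunction $w_j=\vp_j+O(\om^2)$ of
$\cA_D(\om)^*$, with eigenvalue $\overline{t_j}$, where $t_j=\tau_j+O(\om^2)$.
Then $(\tau_l(\om)-t_j)(\vp_l(\om),w_j)_{\Hs}=0$. For $l\ne j$ the first factor
is nonzero, so the second vanishes. For $l=j$ the second is $1+O(\om^2)$, so
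$t_j=\tau_j(\om)$. Rescaling $w_j$ gives $\tvp_j(\om)$.
\end{proof}

These are the perturbed modes of \cite{AMRZ}, since a simple isolated eigenvalue
has only one continuation \cite{Kato}. We can now prove the expansion.

\begin{thm}\label{thm-main}
Under Conditions \ref{cond-mat} and \ref{cond-spec}, problem \eqref{pb} has a
unique solution for small $\om$. Outside $D$ we have $u^s=\cS_D^{k_m}[\psi]$,
where
\begin{align}
\psi&=\sum_{j\in J}\frac{(f,\tvp_j(\om))_{\Hs}\,\vp_j(\om)}{\tau_j(\om)}+O(\om)
\label{main1}\\
&=\sum_{j\in J}
\frac{ik_me^{ik_md\cdot z}(d\cdot\nu,\vp_j)_{\Hs}\,\vp_j+O(\om^2)}
{\lambda-\lambda_j+O(\om^2)}+O(\om).\label{main2}
\end{align}
The denominators in \eqref{main2} are the nonzero numbers $\tau_j(\om)/\kappa$.
Moreover,
\begin{equation}\label{main3}
\psi=\sum_{j\in J}\frac{\om(f_1,\tvp_j(\om))_{\Hs}\,\vp_j(\om)}{\tau_j(\om)}
+O\Big(\om+\sum_{j\in J}\frac{\om^2}{|\tau_j(\om)|}\Big).
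\end{equation}
The last remainder is $O(\om)$ whenever $\min_{j\in J}|\tau_j(\om)|\ge\om$, and
in particular as $\om\to0$ with the material parameters fixed.
\end{thm}

\begin{proof}
Let $\cR$ be the inverse of $\cA_{D,0}$ on the orthogonal complement of
$\{\vp_j\}_{j\in J}$, with $\cR[\vp_j]=0$ for $j\in J$. By Condition
\ref{cond-spec} and the spectral theorem, $\|\cR\|\le1/\eta_0$. Define
\[
\cB[\xi]=\sum_{j\in J}\frac{(\xi,\vp_j)_{\Hs}}{\tau_j(\om)}\,\vp_j(\om)+\cR[\xi].
\]
When $\cA_D(\om)$ is applied, the small denominators cancel. Since
$\cA_{D,0}\cR[\xi]=\xi-\sum_{j\in J}(\xi,\vp_j)_{\Hs}\vp_j$, we obtain
\[
\cA_D(\om)\cB[\xi]
=\xi+\sum_{j\in J}(\xi,\vp_j)_{\Hs}\big(\vp_j(\om)-\vp_j\big)+\cE\cR[\xi].
\]
Thus $\cA_D(\om)\cB=Id+O(\om^2)$. By a Neumann series, there is a density
$\xi=f+O(\om^2\|f\|)=\om f_1+O(\om^2)$ with $\cA_D(\om)\cB[\xi]=f$. By Lemma
\ref{lem-red}, $\psi=\cB[\xi]$ gives the unique solution of \eqref{pb}. As
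$\cR[\xi]=O(\om)$,
\begin{equation}\label{psi}
\psi=\sum_{j\in J}\frac{(\xi,\vp_j)_{\Hs}}{\tau_j(\om)}\,\vp_j(\om)+O(\om).
\end{equation}
Here $(\xi,\vp_j)_{\Hs}\vp_j(\om)=(\om f_1,\vp_j)_{\Hs}\vp_j+O(\om^2)$ and
$\tau_j(\om)=\kappa(\lambda-\lambda_j)+O(\om^2)$. Dividing numerators and
denominators by $\kappa$ gives \eqref{main2}.

Next, pair the equation $\cA_D(\om)[\psi]=f$, and then \eqref{psi}, with
$\tvp_j(\om)$:
\[
\frac{(f,\tvp_j(\om))_{\Hs}}{\tau_j(\om)}=(\psi,\tvp_j(\om))_{\Hs}
=\frac{(\xi,\vp_j)_{\Hs}}{\tau_j(\om)}+O(\om).
\]
This turns \eqref{psi} into \eqref{main1}, and inserting $f=\om f_1+O(\om^2)$
gives \eqref{main3}. Finally, if the materials are fixed, then
$|\tau_j(\om)|\ge|\kappa|\,\Im\lambda-O(\om^2)\ge\om$ for small $\om$.
\end{proof}

In \cite{AMRZ} the material parameters are taken independent of $\om$. In that
setting, \eqref{main3} with remainder $O(\om)$ and \eqref{main2} are the two
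formulas of \cite[Theorem 2.1]{AMRZ}. Formulas \eqref{main1} and \eqref{main2}
hold in addition uniformly as $\lambda\to\lambda_j$. Remark \ref{rmk-sharp}
shows that in this limit the second term in the remainder of \eqref{main3}
cannot be dropped.

\section{Size corrections and further comments}\label{sec-compl}

Formula \eqref{tau} also yields the shift of the resonance and its radiative
broadening. The term of order $\om^2$ below is the first-order correction of
\cite{AMRZ}; for Maxwell's equations, see \cite{MFZ,FMR}.

\begin{cor}
Let $j\in J$ with $\lambda_j\ne\frac12$. Put $v_j=\cS_D[\vp_j]$,
$p_j=\langle\vp_j,x\rangle\in\R^3$ and
$q_j=\iint|x-y|\vp_j(x)\vp_j(y)\,d\sigma(x)\,d\sigma(y)$, understood by duality.
Then
\[
\tau_j(\om)=\tau_j+\om^2(\eps_m-\eps_c)\int_Dv_j^2\,dx
+\kappa\big(\lambda_j-\tfrac12\big)
\Big(\frac{k_m^2q_j}{8\pi}-\frac{ik_m^3|p_j|^2}{12\pi}\Big)+O(\om^4).
\]
\end{cor}

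\begin{proof}
We have $\Lambda_0[v_j]=(\lambda_j-\frac12)\vp_j$. Pairing with $1$ shows that
$\langle\vp_j,1\rangle=0$, so $\cS_D^{k_m}[\vp_j]=v_j+O(\om^2)$. Now
$-\cE=(\cT-\kappa\Lambda_0)\cS_D^{k_m}+\kappa\Lambda_0(\cS_D^{k_m}-\cS_D)$, and
$\Lambda_0$ is symmetric. Hence \eqref{tau} gives
\[
\tau_j(\om)-\tau_j=\langle(\cT-\kappa\Lambda_0)[v_j],v_j\rangle
+\kappa\big(\lambda_j-\tfrac12\big)
\langle\vp_j,(\cS_D^{k_m}-\cS_D)[\vp_j]\rangle+O(\om^4).
\]
Evaluate the first term by \eqref{green}. In the second, use the series
\eqref{series} up to $n=3$ together with
$\iint|x-y|^2\vp_j(x)\vp_j(y)\,d\sigma(x)\,d\sigma(y)=-2|p_j|^2$.
\end{proof}

\begin{rmk}\label{rmk-sharp}
Take $z=0$, $J=\{j\}$ and $Q(x)=x_1^2-x_2^2$. Suppose that
$|\lambda_j|<\frac12$ and $(\p_\nu Q,\vp_j)_{\Hs}\ne0$. Since
$\cT=\kappa\Lambda_0+O(\om^2)$, the values of $f-\om f_1$ for $d=e_1$ and
$d=e_2$ differ by $-\frac12\kappa k_m^2\,\p_\nu Q+O(\om^3)$. Choose $\mu_c$ so
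that $\lambda=\lambda_j+i\om^2$, which is compatible with both conditions. Then
$\tau_j(\om)=O(\om^2)$. For at least one of the two directions, the sums in
\eqref{main1} and \eqref{main3} therefore differ by an amount bounded away from
zero. Such modes exist. On the unit ball, $\p_\nu Q$ is an eigenfunction with
eigenvalue $1/10$, so $\cK_D^*[\p_\nu Q]\ne0$ for smooth $D$ near the ball, and
the nonzero eigenvalues are simple for generic smooth $D$ \cite{AKMP}.
\end{rmk}

\begin{rmk}
The same approximate inverse handles resonant eigenvalues of any finite
multiplicity. Let $P$ be the orthogonal projection onto the sum $X$ of their
eigenspaces, and let $\cR$ invert $\cA_{D,0}$ on $X^\perp$ and vanish on $X$.
Put $V=(Id+\cR\cE)^{-1}|_X$. From $V=Id_X-\cR\cE V$ we get
\[
\mathcal M:=\cA_D(\om)V=\cA_{D,0}|_X+P\cE V .
\]
So $\mathcal M$ maps $X$ into itself. It is injective by Lemma \ref{lem-red},
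hence invertible. With $\cB=V\mathcal M^{-1}P+\cR$ we have
$\cA_D(\om)\cB=Id+\cE\cR$, and therefore
$\psi=V\mathcal M^{-1}P[\om f_1+O(\om^2)]+O(\om)$.
\end{rmk}

\section{Concluding remarks}

The resonant expansion for a single particle in three dimensions follows from
two facts. The operator $\cA_D(\om)$ is within $O(\om^2)$ of its static limit
because $\Lambda_0$ annihilates constants. Inverting it exactly on the resonant
modes then leaves a defect which is small independently of the resonance. We
have not revisited the other topics of \cite{AMRZ}, namely the planar case,
systems of particles, cross-section bounds and super-resolution.

\appendix

\section{Low-frequency expansions: proof of Lemma \ref{lem-low}}\label{app}

(i) Let $U_0[g]$ be the harmonic extension of $g$. By Poincar\'e's inequality,
the form of $-\Delta-k^2$ is uniformly coercive on $H^1_0(D)$ for small $|k|$.
So the equation $(-\Delta-k^2)w=k^2U_0[g]$ has a unique solution
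$w\in H^1_0(D)$, and $U_k[g]=U_0[g]+w$ with
$\|w\|_{H^1(D)}\le C|k|^2\|g\|_{H^{1/2}(\p D)}$. Green's second identity gives
$\langle\Lambda_k[g],h\rangle-\langle\Lambda_0[h],g\rangle
=-k^2\int_DU_k[g]\,U_0[h]\,dx$. Taking $k=0$ shows that $\Lambda_0$ is
symmetric. Hence
\begin{equation}\label{green}
\langle(\Lambda_k-\Lambda_0)[g],h\rangle=-k^2\int_DU_k[g]\,U_0[h]\,dx,
\end{equation}
which proves (i).

\medskip\noindent
(ii) We have
\begin{equation}\label{series}
G_k(x)=G_0(x)-\frac{ik}{4\pi}
-\frac1{4\pi}\sum_{n\ge2}\frac{(ik)^n}{n!}\,r_n(x),\qquad r_n(x)=|x|^{n-1}.
\end{equation}
Let $B$ be a ball containing $\overline D-\overline D$. Since $1/|x|$ is locally
square integrable in $\R^3$, $\|r_n\|_{H^2(B)}\le C^n$ for $n\ge2$. For $x\in D$
and $|\alpha|\le1$, the trace theorem gives
\[
\big|\p_x^\alpha\langle\psi,r_n(x-\cdot)\rangle\big|
\le C\|\psi\|\,\|(\p^\alpha r_n)(x-\cdot)\|_{H^1(D)}
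\le C^{n+1}\|\psi\|.
\]
So the operator with kernel $r_n(x-y)$ maps $\Hs$ into $H^1(D)$, and hence into
$H^{1/2}(\p D)$, with norm at most $C^n$ after enlarging $C$. The series
\eqref{series} therefore converges in operator norm, and its terms with $n\ge2$
sum to $O(|k|^2)$. \qed

\begin{thebibliography}{99}

\bibitem{ADM} H. Ammari, Y. Deng, and P. Millien, Surface plasmon resonance of
nanoparticles and applications in imaging, Arch. Ration. Mech. Anal., 220
(2016), 109--153.

\bibitem{AMRZ} H. Ammari, P. Millien, M. Ruiz, and H. Zhang, Mathematical
analysis of plasmonic nanoparticles: the scalar case, Arch. Ration. Mech. Anal.,
224 (2017), 597--658; arXiv:1506.00866.

\bibitem{AMV} H. Ammari, P. Millien, and A. L. Vanel, Modal approximation for
strictly convex plasmonic resonators in the time domain: the Maxwell's
equations, arXiv:2003.09200.

\bibitem{AKL} K. Ando, H. Kang, and H. Liu, Plasmon resonance with finite
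frequencies: a validation of the quasi-static approximation for diametrically
small inclusions, SIAM J. Appl. Math., 76 (2016), 731--749.

\bibitem{AKMP} K. Ando, H. Kang, Y. Miyanishi, and M. Putinar, Generic
properties of the Neumann--Poincar\'e operator: simplicity of eigenvalues and
cyclic vectors, preprint, 2023.

\bibitem{BMV} L. Baldassari, P. Millien, and A. L. Vanel, Modal approximation
for plasmonic resonators in the time domain: the scalar case, arXiv:2102.05427.

\bibitem{FMR} C. Forestiere, G. Miano, and G. Rubinacci, Resonance frequency and
radiative Q-factor of plasmonic and dielectric modes of small objects,
arXiv:2005.05706.

\bibitem{Grieser} D. Grieser, The plasmonic eigenvalue problem, Rev. Math.
Phys., 26 (2014), 1450005.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators},
Springer, Berlin, 1995.

\bibitem{KPS} D. Khavinson, M. Putinar, and H. S. Shapiro, Poincar\'e's
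variational problem in potential theory, Arch. Ration. Mech. Anal., 185 (2007),
143--184.

\bibitem{MP} A. Mantile and A. Posilicano, Sign-indefinite transmission
conditions and near-zero eigenvalues and resonances, arXiv:2610.18483.

\bibitem{MFZ} I. D. Mayergoyz, D. R. Fredkin, and Z. Zhang, Electrostatic
(plasmon) resonances in nanoparticles, Phys. Rev. B, 72 (2005), 155412.

\bibitem{McLean} W. McLean, \emph{Strongly Elliptic Systems and Boundary
Integral Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{Nachman} A. I. Nachman, Reconstructions from boundary measurements,
Ann. of Math., 128 (1988), 531--576.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, Elementary linear algebra for
advanced spectral problems, Ann. Inst. Fourier, 57 (2007), 2095--2141.

\end{thebibliography}

\end{document}
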